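\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathrm P}
\newcommand{\EE}{\mathrm E}
\newcommand{\Pb}{\overline{\mathrm P}}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\MM}{\mathscr M}
\newcommand{\KK}{\mathscr K}
\newcommand{\LL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Diam}{Diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Charged polymers in the attractive regime:\\ the entire folded phase and the critical point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the quenched charged polymer of Garel and Orland, in which like charges attract. Hu, Khoshnevisan and Wouts showed that it has a first-order transition at an inverse temperature $\beta_c$, and that its diameter is logarithmic when $d\ge2$ and $\beta$ is large. Under the same assumptions on the charges, we prove that the polymer is folded for every $\beta>\beta_c$ and every $d\ge1$: (1) the positions of its monomers have bounded exponential moments; and (2) its diameter is logarithmic, with a leading constant that we identify through a variational formula for the free energy.

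At $\beta_c$, and in a window of width $N^{-1/2}$ around it, the charges decide whether the polymer is Brownian or folded. Both outcomes have positive limiting probability.

We also prove that the annealed critical point is always strictly smaller than the quenched one.

\medskip\noindent\emph{Keywords:} Charged polymers, quenched measure, disordered pinning, variational formula, first-order phase transition.

\noindent\emph{AMS subject classification:} 60K35, 60K37.
\end{abstract}

\section{Introduction and main results}

\subsection{The charged polymer model}

Let $q=\{q_i\}_{i\ge0}$ be i.i.d.\ charges, and let $S$ be an independent simple random walk on $\mathbf Z^d$, $d\ge1$, started at the origin. Throughout, we assume that for some $\kappa<\infty$,
\[
\EE q_0=0,\qquad \EE q_0^2=1,\qquad \EE e^{tq_0}\le e^{\kappa t^2/2}\quad(t\in\mathbf R).
\]
The charge at a site and the energy are
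\[
Q_N^x:=\sum_{0\le i<N}q_i\one_{\{S_i=x\}},\qquad H_N:=\sum_x(Q_N^x)^2.
\]
The quenched measure of Garel and Orland \cite{GO} is $\PP_N^\beta(\mathcal A):=Z_N(\beta;\mathcal A)/Z_N(\beta)$, where
\[
Z_N(\beta;\mathcal A):=\EE\big[\one_{\mathcal A}\,e^{\beta H_N/N}\,\big|\,q\big]
\]
and $Z_N(\beta)$ is the same expression without the indicator. We write $\Pb_N^\beta:=\EE\PP_N^\beta$ for the resulting joint law of $(q,S)$. The $\ell^1$ norm of a site is $|x|$, the site is \emph{even} if $|x|$ is even, and $\Diam_N:=\max_{i,j<N}|S_i-S_j|$. Finally, $L_N^\star$ is the largest number of monomers on one site.

The model was analyzed by Hu, Khoshnevisan and Wouts \cite{HKW}. We use the following of their results, numbered as in the arXiv version.
\begin{itemize}
\item[(H1)] $F(\beta):=\lim N^{-1}\ln Z_N(\beta)$ exists a.s.\ and in $L^1$, and is nonrandom, nonnegative and convex (Proposition 1.4).
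\item[(H2)] The set $\mathscr D:=\{\beta: Z_N(\beta)\to e^\beta\text{ in probability}\}$ is an interval containing $(-\infty,1/\kappa)$. Its supremum $\beta_c$ is finite, and $F(\beta)>0$ if and only if $\beta>\beta_c$ (Theorems 1.1, 1.5 and 1.13).
\item[(H3)] If $\beta,\eps>0$ and $2\kappa\beta\eps<1$, then $Z_N(\beta;L_N^\star\le\eps N)\to e^\beta$ in probability (Lemma 2.4).
\item[(H4)] For each $\eps>0$ there is $I(\eps)>0$ such that $\PP\{L_N^\star>\eps N\}\le e^{-I(\eps)N}$ for large $N$ (Lemma A.2).
\end{itemize}
They also show that the polymer is Brownian for $\beta\in\mathscr D$, and that $L_N^\star$ is of order $N$ for $\beta>\beta_c$. Their description of the folded polymer consists of concentration on four points, logarithmic diameter and bounded end-to-end distance (Theorems 1.7, 1.8 and 1.11). It requires $d\ge2$ and large $\beta$. For charges $\pm1$, the last two properties are proved for $\beta>34\ln(2d)$, whereas $\beta_c\le4\ln(2d)$. The intermediate temperatures, the case $d=1$ and the behavior at $\beta_c$ were left open, and we know of no later work on them. We treat all three.

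Several related models guide our approach. For a self-attracting walk without disorder, Bolthausen and Schmock \cite{BS} proved uniform exponential moments when $d=1$ or the attraction is strong. For disordered copolymers and pinning models, Albeverio and Zhou \cite{AZ} and Giacomin and Toninelli \cite{GT} expressed the largest excursion through the exponent $\mu$ that we use below, and proved central limit theorems for the free energy. Lemma \ref{lem:Lambda} adapts estimates of this kind to potentials on $\mathbf Z^d$. That Gaussian fluctuations of the disorder select among coexisting phases is known for mean-field spin systems; see Iacobelli and K\"ulske \cite{IK}. The variational formula of Poisat \cite{Po} concerns a different charged polymer, in which like charges repel.

The rest of this section states the results. They are proved in Section \ref{sec:proofs}, and the appendix contains the random walk estimates.

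\subsection{The free energy}

Let $\|\cdot\|$ be the norm of $\ell^2=\ell^2(\mathbf Z^d)$. A potential $h\in\ell^2$ defines a disordered pinning model, with free and constrained partition functions
\[
\mathcal Z_n(h):=\EE\big[e^{\sum_{i<n}q_ih(S_i)}\,\big|\,q\big],\qquad
V_n(h):=\EE\big[e^{\sum_{i<n}q_ih(S_i)}\one_{\{S_n=0\}}\,\big|\,q\big].
\]
In $V_n$, the integer $n$ is always even. Define
\[
\Lambda(h):=\lim_n\frac1n\EE\ln\mathcal Z_n(h),\qquad
\mu(h):=-\lim_n\frac1n\ln\EE\frac1{V_n(h)},
\]
and define $\theta(h)\ge0$ by $\cosh\theta(h)=e^{\mu(h)}$. Lemma \ref{lem:Lambda} shows that these functions exist, are continuous, and are invariant under translation by even sites. Set
\[
J_\beta(h):=\Lambda(h)-\frac{\|h\|^2}{4\beta},\qquad
\MM_\beta:=\{h\ne0:\ J_\beta(h)=F(\beta)\}.
\]
We call $h$ \emph{centered} if $|h|$ attains its maximum at $0$ or at $e_1$. Every potential is an even translate of a centered one. Let $\MM_\beta^\circ$ be the set of centered elements of $\MM_\beta$.

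\begin{theorem}[Variational formula]\label{thm:var}
For every $\beta>0$,
\[
F(\beta)=\max_{h\in\ell^2}J_\beta(h),\qquad\text{and}\qquad
\beta_c=\min_{h:\,\Lambda(h)>0}\frac{\|h\|^2}{4\Lambda(h)}.
\]
The set $\MM_\beta^\circ$ is nonempty if and only if $\beta\ge\beta_c$. In that case it is compact, $\theta>0$ on it, and there are $C,c>0$ such that $|h(x)|\le Ce^{-c|x|}$ for all $h\in\MM_\beta^\circ$ and $x\in\mathbf Z^d$.
\end{theorem}

\subsection{The folded phase}

The \emph{field} of the polymer is its rescaled charge profile
\[
h_N(x):=\frac{2\beta}NQ_N^x.
\]

\begin{theorem}[Folding]\label{thm:fold}
Let $d\ge1$ and $\beta>\beta_c$.
\begin{enumerate}
\item For each $\eta>0$, $\Pb_N^\beta\{\dist(h_N,\MM_\beta)>\eta\}$ decays exponentially in $N$.
\item For some $c>0$, $\sup_N\max_{i<N}\EE\,\EE_N^\beta e^{c|S_i|}<\infty$.
\item For each $K>0$ there is $C$ such that $\Pb_N^\beta\{\Diam_N>C\ln N\}\le N^{-K}$ for large $N$.
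\item For each $\delta>0$,
\[
\lim_{N\to\infty}\Pb_N^\beta\left\{\left|\frac{\Diam_N}{\ln N}-\frac1{\theta(h_N)}\right|>\delta\right\}=0.
\]
\end{enumerate}
\end{theorem}

In particular, the expected fraction of monomers at distance more than $r$ from the origin is at most $Ce^{-cr}$, uniformly in $N$.

\begin{remark}
By parts 1 and 4, $\Diam_N/\ln N$ approaches the compact set $\{1/\theta(h):h\in\MM_\beta^\circ\}\subset(0,\infty)$. We do not prove that the maximizer is unique up to symmetries, so we do not claim that this set is a single point.
\end{remark}

\subsection{The critical point}

Fix $\beta\ge\beta_c$. We will show that $n^{-1/2}(\ln V_n(h)-n\Lambda(h))$, as a function of $h\in\MM_\beta^\circ$, converges in law to a continuous centered Gaussian process $G$. For $\zeta\in\mathbf R$ put
\[
\beta_N:=\beta+\frac\zeta{\sqrt N},\qquad
\xi(\zeta):=\max_{h\in\MM_\beta^\circ}\left[G(h)+\frac{\zeta\|h\|^2}{4\beta^2}\right].
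\]

\begin{theorem}[Selection of the phase]\label{thm:crit}
The law of $\xi(\zeta)$ has no atoms and has support $\mathbf R$. If $\beta>\beta_c$, then $N^{-1/2}(\ln Z_N(\beta_N)-NF(\beta))$ converges in law to $\xi(\zeta)$.

If $\beta=\beta_c$, then $N^{-1/2}\ln Z_N(\beta_N)$ converges in law to $\xi(\zeta)\vee0$. Moreover, there are events $\mathcal F_N$, determined by the charges, with the following properties.
\begin{enumerate}
\item $\PP(\mathcal F_N)\to p(\zeta):=\PP\{\xi(\zeta)>0\}$. The function $p$ is a continuous increasing bijection of $\mathbf R$ onto $(0,1)$, and $p(0)\ge1/2$.
\item Off $\mathcal F_N$ the polymer is delocalized: in probability,
\[
\one_{\mathcal F_N^c}\Big(|Z_N(\beta_N)-e^{\beta_c}|+\big\|\PP_N^{\beta_N}-\PP(\,\cdot\,|\,q)\big\|_{\mathrm{TV}}\Big)\to0.
\]
\item On $\mathcal F_N$ it is folded: for each $\delta>0$,
\[
\Pb_N^{\beta_N}\left(\mathcal F_N\cap\left\{\dist(h_N,\MM_{\beta_c})+\left|\frac{\Diam_N}{\ln N}-\frac1{\theta(h_N)}\right|>\delta\right\}\right)\to0,
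\]
and $\limsup_N\max_{i<N}\Pb_N^{\beta_N}(\mathcal F_N\cap\{|S_i|\ge r\})\le Ce^{-cr}$ for all $r\ge0$.
\end{enumerate}
In particular, $\mathscr D=(-\infty,\beta_c)$.
\end{theorem}

\subsection{On the annealed measure}

Let $\tilde\beta_c:=\sup\{\beta:\EE Z_N(\beta)\to e^\beta\}$. It is observed in \cite[\S1.5]{HKW} that $\tilde\beta_c\le\beta_c$, and the authors expect that equality does not hold in general. In fact it never holds.

\begin{theorem}\label{thm:ann}
For every $d\ge1$, $\tilde\beta_c<\beta_c$.
\end{theorem}

\section{Proofs}\label{sec:proofs}

Constants may change from line to line, and $C_0$ depends only on $d$. A statement holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability at most $Ce^{-cN}$. We write $B_R:=\{x:|x|\le R\}$, and $\sigma$ denotes a vector in $\{\pm1\}^d$. Then $\sigma\cdot S$ is a simple random walk on $\mathbf Z$, and we set $p_\ell(r):=\PP\{\sigma\cdot S_\ell\ge r\}$.

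\subsection{Estimates on the pinned polymer}

A \emph{path} on $[a,b]$ is a nearest-neighbor sequence $\gamma_a,\dots,\gamma_b$ in which $|\gamma_i|$ has the parity of $i$. Its $h$-\emph{weight} is $(2d)^{a-b}\exp\sum_{a\le i<b}q_ih(\gamma_i)$. Let $W_{a,b}(x,y)$ be the total weight of the paths from $x$ to $y$, and for even $a$ put
\[
V_{a,b}:=W_{a,b}(0,0)\quad(b\text{ even}),\qquad U_{a,b}:=\sup_x\sum_yW_{a,b}(x,y).
\]
Thus $V_n=V_{0,n}$, and we write $U_n:=U_{0,n}$. Over consecutive intervals, $V$ is supermultiplicative and $U$ is submultiplicative. Let $A_{a,b}$ and $q^*_{a,b}$ be the sum and the maximum of $|q_i|$ over $a\le i<b$. Both $\ln V_{a,b}$ and $\ln U_{a,b}$ are $A_{a,b}$-Lipschitz in $h$ for the norm $\|\cdot\|_\infty$, and for even $n$,
\begin{equation}\label{eq:triv}
(2d)^{-n}e^{-\|h\|_\infty A_{0,n}}\le V_n\le\mathcal Z_n\le U_n\le e^{\|h\|_\infty A_{0,n}}.
\end{equation}

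Let $\eps\in(0,1]$ and $M\ge1\vee\|h\|_\infty$. An \emph{$\eps$-radius} of $h$ is an even integer $R\ge2$ such that $|h|\le\eps$ outside $B_R$. Since $R$ is even, a path that is outside $B_R$ at an even time is also outside $B_R$ at the two adjacent times. Our errors will be measured by
\[
\Delta_{a,b}:=\eps A_{a,b}+RM(1+q^*_{a,b})+\ln(2+b-a).
\]
We have $\EE e^{tq^*_{0,n}}\le n\EE e^{t|q_0|}$. By the Cauchy--Schwarz inequality, for all $\alpha,\delta>0$ there is therefore $\eps_0>0$, independent of $R$ and $M$, such that
\begin{equation}\label{eq:Delta}
\EE e^{\alpha\Delta_{0,n}}\le C(\alpha,\delta,R,M)\,e^{\delta n}\qquad\text{if }\eps\le\eps_0.
\end{equation}

\begin{lemma}\label{lem:det}
Let $a\le b$ be even, and let $R$ be an $\eps$-radius of $h$.
\begin{enumerate}
\item Let $x,y\in B_R$ be even, $r\ge0$, and $b-a\ge8R+2\ell$. The paths from $x$ to $y$ on $[a,b]$ with $\max_i\sigma\cdot\gamma_i\ge r$ have total weight at least $e^{-C_0\Delta_{a,b}}p_\ell(r)^2$.
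\item With $u,v$ ranging over the even integers such that $a\le u$ and $u+2R\le v\le b$,
\[
\frac{U_{a,b}}{V_{a,b}}\le\frac{e^{C_0\Delta_{a,b}}}{V_{a,b}}+\sum_{u,v}\frac{e^{C_0\Delta_{a,u+R}}}{V_{a,u}}\cdot\frac{e^{C_0\Delta_{v-R,b}}}{V_{v,b}}.
\]
\item $1/V_{a,b}\le e^{C_0\Delta_{a,b}}$ and $U_{a,b}/V_{a,b}\le e^{C_0\Delta_{a,b}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For part 1, go from $x$ to $2R\sigma_1e_1$ in $4R$ steps. From there make two loops in the half-space $\{z:\sigma\cdot z\ge2R\}$, which is disjoint from $B_R$. The first has length $2\ell$ and reaches level $2R+r$, and the second has length $b-a-8R-2\ell$. Then go to $y$ in $4R$ steps. At most $8R$ monomers lie in $B_R$, so Lemma \ref{lem:loop} gives the bound.

For part 2, fix the starting point. The paths that avoid $B_R$ at all even times in $[a+R,b-R]$ have total weight at most $e^{C_0\Delta_{a,b}}$. For the other paths, let $s=u+R$ and $t=v-R$ be the first and last even times in that interval at which they are in $B_R$. The portions before $s$ and after $t$ each have at most $R+1$ weighted monomers in $B_R$. They contribute at most $e^{C_0\Delta_{a,s}}$ and $e^{C_0\Delta_{t,b}}$. Every even site of $B_R$ can be joined to $0$ in exactly $R$ steps. Hence, for even $x\in B_R$,
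\[
\sum_{y\in B_R}W_{s,t}(x,y)\le(2d)^{2R}e^{M(A_{u,s}+A_{t,v})}V_{u,v}.
\]
It remains to use $V_{u,v}\le V_{a,b}/(V_{a,u}V_{v,b})$.

The first bound of part 3 follows from part 1 with $\ell=r=0$ if $b-a\ge8R$, and from \eqref{eq:triv} otherwise. Inserting it in part 2 gives the second bound.
\end{proof}

\begin{lemma}\label{lem:Lambda}
Let $h\in\ell^2$, and let $n$ range over the even integers.
\begin{enumerate}
\item $\Lambda(h)=\sup_nn^{-1}\EE\ln V_n=\inf_nn^{-1}\EE\ln U_n$, and both are limits. The function $\Lambda$ is nonnegative, $1$-Lipschitz for $\|\cdot\|_\infty$, and invariant under even translations. For each $\delta>0$, w.o.p., $N^{-1}\ln\mathcal Z_N$ and $N^{-1}\ln U_N$ are within $\delta$ of $\Lambda(h)$.
\item $\EE V_n^{-1}$ and $\EE U_n^{-1}$ both equal $e^{-\mu(h)n+o(n)}$, and $\EE V_n^{-2}\le e^{-\mu(h)n+o(n)}$. The function $\mu$ is continuous and invariant under even translations. Also $0\le\mu\le\Lambda$, and $\mu>0$ wherever $\Lambda>0$.
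\item Let $\mu'<\mu(h)$ and $\alpha>0$. If $\eps$ is small enough, then for every $\eps$-radius $R$ there is $C$ such that
\[
\EE\big[e^{\alpha\Delta_{s,t}}/V_{a,b}\big]\le Ce^{-\mu'(t-s)}
\]
whenever $s\le a\le b\le t$ and $t-s\le b-a+2R+2$.
\item $n\Lambda(h)-\EE\ln V_n(h)$ is bounded, uniformly in $n$ and in $h$ in any compact subset of $\{\Lambda>0\}$.
\item $\Lambda(h)=o(\|h\|^2)$ as $\|h\|\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The two limits exist by Fekete's lemma. They are equal and nonnegative by Lemma \ref{lem:det}(3), as $\eps$ is arbitrary. The Lipschitz bound holds because $\EE|q_0|\le1$, and $U_n$ is invariant under even translations. For the last claim, cut the chain into blocks of a large even length and apply Cram\'er's theorem to the i.i.d.\ variables $\ln V$ and $\ln U$ of the blocks. Odd lengths cause no difficulty: adding the monomer $N$ changes $\ln\mathcal Z_N$ and $\ln U_N$ by at most $M|q_N|$.

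2 and 3. By independence, $\EE V_n^{-1}$ is submultiplicative, so $\mu$ exists. Jensen's inequality gives $\mu\le\Lambda$, while Lemma \ref{lem:det}(3) and \eqref{eq:Delta} give $\mu\ge0$. Let $Y$ be $1/V_n$ or $1/U_n$. By \eqref{eq:triv}, $\EE Y^2\le e^{C_1n}$, where $C_1$ depends on $h$ only through $M$. For $X\ge0$ and $0<\delta<1/2$, H\"older's inequality gives
\begin{equation}\label{eq:holder}
\EE[XY]\le(\EE Y)^{1-2\delta}\,e^{\delta C_1n}\,(\EE X^{1/\delta})^\delta.
\end{equation}
Take $X=e^{\alpha\Delta}$, choose $\delta$ small, and then choose $\eps$ small in \eqref{eq:Delta}. This proves part 3. The same argument, with $1/U_n\le1/V_n\le e^{C_0\Delta}/U_n$ and $V_n^{-2}\le e^{C_0\Delta}/V_n$, proves the claims on $\EE U_n^{-1}$ and $\EE V_n^{-2}$. Translation invariance follows from that of $U_n$. Continuity follows from \eqref{eq:holder} with $X=\exp(\|h-g\|_\infty A_{0,n})$.

If $\Lambda(h)>0$, choose $m$ with $\EE\ln V_m>0$, and then $t\in(0,1)$ with $\EE V_m^{-t}<1$. For multiples $n$ of $m$,
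\[
(\EE V_n^{-1})^2\le\EE V_n^{-t}\cdot\EE V_n^{t-2}\le(\EE V_m^{-t})^{n/m}\,\EE e^{2C_0\Delta_{0,n}}.
\]
So $\mu(h)>0$ by \eqref{eq:Delta}.

4. Let $\Lambda(g)>0$ and $\|h-g\|_\infty\le\eps$. An $\eps$-radius of $g$ is a $2\eps$-radius of $h$, and $1/V_{a,b}(h)\le e^{\eps A_{a,b}}/V_{a,b}(g)$. In each term of the sum in Lemma \ref{lem:det}(2), the two factors are independent. For small $\eps$, part 3 applied to $g$ thus gives $\EE[U_n(h)/V_n(h)]\le C$, uniformly in $n$ and $h$. By Jensen's inequality, $n\Lambda(h)\le\EE\ln U_n(h)\le\EE\ln V_n(h)+\ln C$. A finite cover finishes the proof.

5. The subgaussian bound gives $\EE\mathcal Z_N(h)\le\EE\exp(\kappa\|h\|^2L_N^\star/2)$. By (H4), $\Lambda(h)\le\kappa\eps\|h\|^2/2$ as soon as $\kappa\|h\|^2\le2I(\eps)$.
\end{proof}

\subsection{The variational formula}

For a path $\gamma$ on $[0,N-1]$, let $H_N(\gamma)$ be its energy and $h_\gamma(x):=(2\beta/N)\sum_iq_i\one_{\{\gamma_i=x\}}$ its field. Completing the square gives, for every $f\in\ell^2$,
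\begin{equation}\label{eq:square}
\frac\beta NH_N(\gamma)=\sum_{i<N}q_if(\gamma_i)-\frac{N\|f\|^2}{4\beta}+\frac{N\|h_\gamma-f\|^2}{4\beta}.
\end{equation}
Choose, by a fixed rule, an even site $z_N\in B_N$ such that $\hat h_N:=h_N(z_N+\cdot)$ is centered. Then $\hat h_N$ is the field of the path $S-z_N$. From \eqref{eq:square}, summing over $z_N$ for the second bound,
\begin{align}
Z_N(\beta)&\ge\mathcal Z_N(f)\,e^{-N\|f\|^2/4\beta},\label{eq:LB}\\
Z_N(\beta;\|\hat h_N-f\|\le\eta)&\le(2N+1)^d\,U_N(f)\,e^{N(\eta^2-\|f\|^2)/4\beta}.\label{eq:UB}
\end{align}

The main point is that the field cannot split into distant pieces. To see this, we keep the remainder in the subadditivity inequality of \cite[Lemma 2.5]{HKW}. Put
\[
t_m(f):=\inf_x\|f\one_{(x+B_m)^c}\|.
\]
Let $I$ be a block of at most $m$ consecutive monomers, with energy $H_I$. Its field is supported in a translate of $B_m$. So \eqref{eq:square}, applied to the block alone, gives
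\begin{equation}\label{eq:block}
\sum_{i\in I}q_if(\gamma_i)-\frac{|I|\,\|f\|^2}{4\beta}\le\frac{\beta H_I}{|I|}-\frac{|I|\,t_m(f)^2}{4\beta}.
\end{equation}
Let $F_m:=m^{-1}\EE\ln Z_m(\beta)$, which tends to $F(\beta)$ by (H1). Since $m\Lambda\le\EE\ln U_m$, inequality \eqref{eq:block} implies that for even $m$,
\begin{equation}\label{eq:Jtail}
J_\beta(f)\le F_m-\frac{t_m(f)^2}{4\beta}.
\end{equation}
We also note that for centered $f$,
\begin{equation}\label{eq:center}
t_m(f)<\eps\le\|f\|_\infty\quad\Longrightarrow\quad\|f\one_{B_{2m+1}^c}\|<\eps.
\end{equation}
Indeed, a translate of $B_m$ outside which $f$ has norm less than $\eps$ must contain $0$ or $e_1$.

\begin{proposition}\label{prop:conc}
Let $\beta>0$. Then $\sup J_\beta=F(\beta)$, and every maximizing sequence of centered potentials has a convergent subsequence. Let $\mathscr O$ be the set of centered maximizers, including $0$ if it is one. If $\beta_N\to\beta$ and $\eta>0$, then
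\[
\Pb_N^{\beta_N}\{\dist(\hat h_N,\mathscr O)>\eta\}\le Ce^{-cN}.
\]
\end{proposition}

\begin{proof}
Write $F=F(\beta)$. By \eqref{eq:LB}, $J_\beta\le F$. We claim that for each $\delta>0$ there is $\delta'>0$ such that, w.o.p.,
\begin{equation}\label{eq:claim}
Z_N\big(\beta;J_\beta(\hat h_N)\le F-\delta\big)\le e^{N(F-\delta')}.
\end{equation}
Fix a small $\eps>0$, and then $m$ with $F_m<F+\eps^2/16\beta$. Cut the chain into blocks of length $m$ and one shorter block. Sum \eqref{eq:block} over the blocks, with $f=h_N$. The left sides add up to $\beta H_N/N$. Given $q$, the energies of the blocks are independent, so
\[
Z_N(\beta;t_m(h_N)\ge\eps)\le e^{-N\eps^2/4\beta}\prod_IZ_I,
\]
where $Z_I$ is the partition function of the block $I$. Since $0\le\ln Z_I\le\beta\sum_{i\in I}q_i^2$, Cram\'er's theorem applies. The right side is therefore at most $e^{N(F-\eps^2/8\beta)}$ w.o.p.

Next, $\|\hat h_N\|_1\le2\beta A_{0,N}/N\le4\beta$ w.o.p. Consider the centered $f$ with $\|f\|_1\le4\beta$, $t_m(f)<\eps$ and $J_\beta(f)\le F-\delta$. Each of them satisfies either $\|f\|^2\le4\beta\eps$ or the conclusion of \eqref{eq:center}. Hence this set is covered by finitely many balls with centers in the set and radius $\eps'$, where $\eps'$ does not depend on $m$ and tends to $0$ with $\eps$. If $\eps$ is small enough, \eqref{eq:UB} and Lemma \ref{lem:Lambda}(1) bound the contribution of each ball by $e^{N(F-\delta/2)}$ w.o.p. This proves \eqref{eq:claim}. Together with (H1), it shows that $\sup J_\beta=F$.

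Now let $f_n$ be centered, with $J_\beta(f_n)\to F\ge0$. Since $\Lambda(f)\le\|f\|_\infty$, we have $\|f_n\|^2\le4\beta\|f_n\|_\infty+o(1)$. So the sequence is bounded, and it tends to $0$ along any subsequence on which $\|f_n\|_\infty\to0$. If there is no such subsequence, then \eqref{eq:Jtail} and \eqref{eq:center} show that the tails of the $f_n$ are uniformly small. In both cases a subsequence converges.

Consequently $\mathscr O$ is nonempty and compact, and $J_\beta\le F-\delta$ on the centered potentials at distance more than $\eta$ from $\mathscr O$, for some $\delta>0$. By \eqref{eq:LB} with $f\in\mathscr O$, we have $Z_N(\beta)\ge e^{N(F-\delta'/2)}$ w.o.p. With \eqref{eq:claim}, this proves the last assertion when $\beta_N=\beta$. In general, $H_N/N\le\sum_{i<N}q_i^2\le2N$ w.o.p. Replacing $\beta$ by $\beta_N$ then changes the weights by a factor $e^{o(N)}$ and the field by $o(1)$.
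\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:var}, except for the exponential decay]
The formula for $F$ has just been proved. By Lemma \ref{lem:Lambda}(5), $J_\beta<0$ on a punctured neighborhood of $0$, locally uniformly in $\beta$. So $\MM_\beta^\circ=\mathscr O\setminus\{0\}$ is compact. On it $\Lambda(h)\ge\|h\|^2/4\beta>0$, and hence $\theta>0$. It is nonempty for $\beta>\beta_c$, because $F(\beta)>0=J_\beta(0)$.

Take $\beta_n\downarrow\beta_c$ and $f_n\in\MM^\circ_{\beta_n}$. The norms $\|f_n\|$ are bounded away from $0$ and are at most $4\beta_n$. Therefore $(f_n)$ is a maximizing sequence for $J_{\beta_c}$, and any limit point belongs to $\MM^\circ_{\beta_c}$.

If $\Lambda(h)>0$, then $F(\beta)>0$ for all $\beta>\|h\|^2/4\Lambda(h)$. So $\beta_c\le\|h\|^2/4\Lambda(h)$, with equality on $\MM_{\beta_c}$. The same inequality shows that $\MM_\beta$ is empty for $\beta<\beta_c$.
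\end{proof}

\subsection{Excursions and the diameter (proof of Theorem \ref{thm:fold})}

As in \cite[\S2.6]{HKW}, we modify the polymer on an interval. Instead of a single optimal trajectory, we insert a whole family of trajectories, weighted as in the pinning model. This preserves their entropy.

It is convenient to let the starting point vary. For a path $\gamma$ on $[0,N-1]$, set
\[
\QQ(\gamma):=\PP_N^\beta\{S_i=\gamma_i-\gamma_0\text{ for all }i<N\}.
\]
This is an infinite measure, but
\begin{equation}\label{eq:mass}
\QQ\{\gamma_t\in B\}\le|B|\qquad\text{and}\qquad\PP_N^\beta\{S-z_N\in\mathcal A\}\le\QQ(\mathcal A).
\end{equation}
Fix $g$ with $\Lambda(g)>0$, a number $\eps<\|g\|_\infty$, and an $\eps$-radius $R$ of $g$. Define
\[
\Omega:=\{\gamma:\|h_\gamma-g\|_\infty\le\eps\}.
\]
A \emph{contact} is an even time at which $\gamma$ is in $B_R$. A path in $\Omega$ visits every site where $|g|>\eps$, so it has a contact. A \emph{gap} is a maximal interval $[s,t]\subseteq[0,N-1]$ with no contact in its interior. It is \emph{closed} if both ends are contacts. Otherwise it is \emph{open}, and its other end is $0$ or $N-1$. At most three monomers of a gap lie in $B_R$.

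For a piece of path on $[s,t]$, write $w:=(2d)^{s-t}\exp\sum_{i=s}^tq_ig(\gamma_i)$ and $\Delta:=\Delta_{s,t+1}$. Up to a factor $e^{\pm\Delta}$, $w$ is the $g$-weight. Let $\gamma\in\Omega$, and let $\gamma'$ agree with $\gamma$ outside $[s,t]$. Applying \eqref{eq:square} to both paths, with $f=h_\gamma$, gives
\[
\frac\beta N\big(H_N(\gamma')-H_N(\gamma)\big)\ge\sum_{i=s}^tq_i\big(g(\gamma_i')-g(\gamma_i)\big)-2\eps A_{s,t+1}.
\]
That is, $\QQ(\gamma)/w(\gamma)\le e^{2\Delta}\QQ(\gamma')/w(\gamma')$. Now fix the part $\omega$ of the path outside $[s,t]$, and let $\mathcal A,\mathcal B$ be sets of pieces that fit $\omega$. Summing over pairs of pieces yields
\begin{equation}\label{eq:exchange}
\QQ(\Omega,\ \omega,\ \text{piece}\in\mathcal A)\le e^{2\Delta}\,\frac{w(\mathcal A)}{w(\mathcal B)}\,\QQ(\omega,\ \text{piece}\in\mathcal B).
\end{equation}
Both bounds on the diameter will come from this inequality.

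\begin{lemma}\label{lem:up}
Let $0<\lambda<\theta(g)$. If $\eps$ is small enough, there is $C$ such that for all $\beta>0$, $i<N$ and $r,k\ge0$,
\begin{align}
\EE\QQ(\Omega,\ |\gamma_i|\ge r)&\le Ce^{-\lambda r},\label{eq:one}\\
\EE\QQ(\Omega,\ \max\nolimits_j|\gamma_j|\ge r)&\le C(Ne^{-2\lambda r}+e^{-\lambda r}),\label{eq:max}\\
\EE\QQ(\Omega,\ \text{some gap is longer than }k)&\le CNe^{-\mu(g)k/2}.\label{eq:gap}
\end{align}
For even $N$, let $\PP_N^h$ be the probability measure on paths from $0$ to $0$ on $[0,N]$ that is proportional to the $h$-weight. Then also $\EE\PP_N^h\{|\gamma_i|\ge r\}\le Ce^{-\lambda r}$ whenever $\|h-g\|_\infty\le\eps$.
\end{lemma}

\begin{proof}
Choose $\mu'$ with $(\ln\cosh\lambda)\vee(\mu(g)/2)<\mu'<\mu(g)$. Fix $[s,t]$, put $k=t-s$, and specify which of its ends are contacts. Let $\nu\in\{1,2\}$ be the number of such ends. Let $\mathcal G$ be the set of $\gamma\in\Omega$ for which $[s,t]$ is a gap of this type and $|\gamma|$ reaches $r$ on it. We claim that
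\begin{equation}\label{eq:G}
\EE\QQ(\mathcal G)\le C(k+1)(\cosh\lambda)^ke^{-\mu'k}e^{-\nu\lambda r}.
\end{equation}
If $k<2R+2$, this follows from \eqref{eq:mass}, since $\mathcal G$ is empty for $r>3R+2$.

Otherwise, fix the path outside $[s,t]$ and at the contact ends. Let $\mathcal B$ be the set of all pieces with these values at the contact ends. Let $\mathcal A\subset\mathcal B$ consist of the pieces that form a gap of the given type and reach $r$. By Lemma \ref{lem:chernoff},
\[
w(\mathcal A)\le e^{C_0\Delta}\,2^d(k+1)(\cosh\lambda)^ke^{-\nu\lambda(r-R)}.
\]
Let $t'$ be the largest even integer not exceeding $t$. Keeping only the pieces that are at $0$ at the times $s+R$ and $t'-R$, we find
\[
w(\mathcal B)\ge e^{-C_0\Delta}V_{s+R,t'-R}(g).
\]
Apply \eqref{eq:exchange} and sum over the fixed part of the path. By \eqref{eq:mass} at a contact end, the masses on the right add up to at most $|B_R|$. Taking expectations and using Lemma \ref{lem:Lambda}(3) proves \eqref{eq:G}. The same proof gives \eqref{eq:G} with $\lambda=r=0$.

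An interval of length $k$ can be placed in at most $N$ ways. It can be placed in at most $k+1$ ways if it must contain $i$, and in at most two ways if it is an open gap. Summing \eqref{eq:G} over $k$ gives the three bounds.

Finally, $\PP_N^h$ has total mass one, and it satisfies \eqref{eq:exchange} without the restriction to $\Omega$. So the same proof applies to it.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:var}]
By compactness and Lemma \ref{lem:up}, $\EE\PP_N^h\{|\gamma_i|>r\}\le Ce^{-2cr}$ uniformly over $h\in\MM_\beta^\circ$. Put $f=h\one_{B_r}$. Jensen's inequality gives
\[
\ln V_N(h)-\ln V_N(f)\le\|h-f\|\sum_{i<N}|q_i|\,\PP_N^h\{|\gamma_i|>r\}.
\]
By the Cauchy--Schwarz inequality, $\Lambda(h)-\Lambda(f)\le Ce^{-cr}\|h-f\|$. On the other hand, $J_\beta(f)\le J_\beta(h)$ means that $\|h-f\|^2\le4\beta(\Lambda(h)-\Lambda(f))$. Hence $\|h-f\|\le Ce^{-cr}$.
\end{proof}

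\begin{lemma}\label{lem:low}
Let $\lambda>\theta(g)$ and $r:=\ln N/(2\lambda)$. If $\eps$ is small enough, then for each $\sigma$, uniformly in $\beta>0$,
\[
\lim_{N\to\infty}\EE\QQ(\Omega,\ \max\nolimits_i\sigma\cdot\gamma_i<r)=0.
\]
\end{lemma}

\begin{proof}
Write $\theta=\theta(g)$ and $\mu=\mu(g)$. Set $\ell:=\lceil r/\tanh\theta\rceil$ and $k:=2\ell+8R$. By Cram\'er's theorem, $p_\ell(r)=\exp(-\theta r+\ell\ln\cosh\theta+o(\ell))$. Therefore
\[
\pi:=p_\ell(r)^2=N^{-\theta/\lambda+o(1)}e^{\mu k}.
\]
Choose $\lfloor N/3k\rfloor$ disjoint blocks $[a_j,b_j)\subset[N/4,3N/4]$ of length $k$, with even ends. The variables $Y_j:=\pi/U_{a_j,b_j}(g)$ are i.i.d. By Lemma \ref{lem:Lambda}(2) and $\pi\le1$,
\[
\EE Y_j=N^{-\theta/\lambda+o(1)},\qquad\EE Y_j^2\le N^{o(1)}\EE Y_j.
\]
Put $\rho:=(1-\theta/\lambda)/2>0$. By Chebyshev's inequality, $\sum_jY_j\ge N^\rho$ with probability at least $1-N^{-\rho}$ for large $N$.

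Let $\mathcal E$ be the set of $\gamma\in\Omega$ such that $\max_i\sigma\cdot\gamma_i<r$, $|\gamma_0|\le\ln N$, and no gap is longer than $(4/\mu)\ln N$. By \eqref{eq:one} and \eqref{eq:gap}, it suffices to show that $\EE\QQ(\mathcal E)\to0$. Since $\QQ(\mathcal E)\le(2\ln N+1)^d$, we may discard sets of charges of polynomially small probability.

For $\gamma\in\mathcal E$ and a block $j$, let $s$ be the last contact not after $a_j$, and $t$ the first contact not before $b_j$. For large $N$ these exist, and $t-s\le D\ln N$ with $D$ independent of $\eps$. There is $D'$, also independent of $\eps$, such that with probability $1-O(1/N)$ we have $A_{s,t+1}\le D'\ln N$ for all intervals of this length, and $q^*_{0,N}\le(\ln N)^{2/3}$. On this event, $\Delta\le(\eps D'+o(1))\ln N$.

Fix $j,s,t$, the path outside $[s,t]$, and $\gamma_s,\gamma_t$. The pieces $\mathcal A$ that occur in $\mathcal E$ stay outside $B_R$ on $(s,a_j)$ and on $(b_j,t)$. So $w(\mathcal A)\le e^{C_0\Delta}U_{a_j,b_j}(g)$. Let $\mathcal B$ be the set of pieces with the same ends on which $\sigma\cdot\gamma$ reaches $r$. By Lemma \ref{lem:det}(1), $w(\mathcal B)\ge e^{-C_0\Delta}\pi$. Then \eqref{eq:exchange} gives
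\[
Y_j\,\QQ(\mathcal E)\le N^{C_0D'\eps+o(1)}\sum_{s,t}\QQ(\mathcal E'_{s,t}).
\]
Here the sum is over $[s,t]\supseteq[a_j,b_j]$ with $t-s\le D\ln N$. The set $\mathcal E'_{s,t}$ consists of the paths with $|\gamma_0|\le\ln N$ for which $\sigma\cdot\gamma$ first reaches $r$ during $[s,t]$.

A given path is counted for at most $(D\ln N+1)^3$ triples $(j,s,t)$. Summing over $j$ and using \eqref{eq:mass}, we obtain $\QQ(\mathcal E)\le N^{C_0D'\eps-\rho+o(1)}$. This tends to $0$ when $\eps$ is small.
\end{proof}

We combine the two lemmas in a form that also covers the critical point.

\begin{proposition}\label{prop:fold}
Let $\beta_N\to\beta\ge\beta_c$ and $0<t_0<\min_{\MM_\beta^\circ}\|h\|$. Put $\LL:=\{\|h_N\|>t_0\}$ and $\Pb:=\Pb_N^{\beta_N}$. For all $\eta,\delta>0$, $r\ge0$ and $i<N$,
\begin{gather}
\Pb(\LL,\ \dist(\hat h_N,\MM_\beta^\circ)>\eta)\le C_\eta e^{-c_\eta N},\label{eq:near}\\
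\Pb(\LL,\ |S_i-z_N|\ge r)\le Ce^{-cr},\label{eq:tight}\\
\Pb\big(\LL,\ |\Diam_N/\ln N-1/\theta(h_N)|>\delta\big)\to0.\label{eq:diam}
\end{gather}
If $\beta>\beta_c$, then also $\Pb(\LL^c)\le Ce^{-cN}$.
\end{proposition}

\begin{proof}
The bound \eqref{eq:near} and the last assertion follow from Proposition \ref{prop:conc}.

For each $g\in\MM_\beta^\circ$, choose $0<\lambda_-<\theta(g)<\lambda_+$ with $1/\lambda_--1/\lambda_+<\delta/2$. Take $\eps$ so small that Lemma \ref{lem:up} holds for $\lambda_-$, Lemma \ref{lem:low} holds for $\lambda_+$, and $\lambda_-<\theta(h)<\lambda_+$ whenever $\|h-g\|\le\eps$. Finitely many of these balls cover a neighborhood of $\MM_\beta^\circ$. By \eqref{eq:near}, it suffices to work on each event $\{\|\hat h_N-g\|\le\eps\}$. There $\gamma:=S-z_N$ belongs to $\Omega$, and we can use \eqref{eq:mass}.

Now \eqref{eq:tight} follows from \eqref{eq:one}. The error from \eqref{eq:near} is absorbed because $|S_i-z_N|\le2N$. Next apply \eqref{eq:max}, and apply Lemma \ref{lem:low} to $\sigma$ and $-\sigma$. Up to an event of vanishing probability,
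\[
\frac{\ln N}{\lambda_+}\le\max_i\sigma\cdot\gamma_i-\min_i\sigma\cdot\gamma_i\le\Diam_N\le2\max_i|\gamma_i|\le\frac{\ln N}{\lambda_-}+\ln\ln N.
\]
Since $\theta(h_N)=\theta(\hat h_N)$, this proves \eqref{eq:diam}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fold}]
Parts 1 and 4 are contained in Proposition \ref{prop:fold}. Since $|S_i|\le|S_i-z_N|+|S_0-z_N|$ and $|S_i|\le N$, the proposition also gives $\Pb_N^\beta\{|S_i|\ge r\}\le Ce^{-cr}$. This proves part 2, and a union bound proves part 3.
\end{proof}

\subsection{Gaussian fluctuations}

For $L,c>0$, let $\KK:=\{h:|h(x)|\le Le^{-c|x|}\text{ for all }x\}$. This set is compact in $\ell^2$. Truncating and rounding the coordinates shows that it is covered by
\begin{equation}\label{eq:entropy}
\exp\big(C\ln^{d+1}(2+1/\eps)\big)
\end{equation}
balls of radius $\eps$.

We use two facts on empirical processes \cite[Theorem 19.5 and Corollary 19.35]{vdV}. Let $N_{[\,]}(u)$ be the $L^2$ bracketing numbers of a class of functions, and put $\mathcal J(t):=\int_0^t(1+\ln N_{[\,]}(u))^{1/2}\,du$. If $\mathcal J(1)<\infty$, the class satisfies the uniform central limit theorem. If the class has envelope $\Gamma$, the expected supremum of its normalized centered i.i.d.\ sums is at most a universal constant times $\mathcal J(\|\Gamma\|_{L^2})$.

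\begin{proposition}\label{prop:clt}
The processes $X_N(h):=N^{-1/2}(\ln U_N(h)-N\Lambda(h))$ converge in law in $C(\KK)$ to a centered Gaussian process $G$, with
\[
\Cov(G(h),G(h'))=\lim_{m=2^k\to\infty}m^{-1}\Cov(\ln V_m(h),\ln V_m(h')).
\]
Replacing $U_N$ by $\mathcal Z_N$, or by $V_N$ for even $N$, changes $X_N$ by a term that tends to $0$ in probability, uniformly on $\KK$.
\end{proposition}

\begin{proof}
We may assume that $N$ is even. On an interval $I$ of even length $n$, apply Lemma \ref{lem:det}(3) with $\eps=1/n$ and $R$ of order $\ln n$. This gives
\begin{equation}\label{eq:UV}
\Big\|\sup_\KK\,(\ln U_I-\ln V_I)\Big\|_{L^2}\le C\ln^2n.
\end{equation}
The last assertion follows, and so does $|\EE\ln V_n-n\Lambda|\le C\ln^2n$ on $\KK$.

Let $I$ be a dyadic interval of length $2^k\ge4$, with halves $I'$ and $I''$. Put $D_I:=\ln V_I-\ln V_{I'}-\ln V_{I''}$. We have $V_{I'}V_{I''}\le V_I\le U_{I'}U_{I''}$. By \eqref{eq:UV}, the class $\{D_I(h):h\in\KK\}$ thus has an envelope of $L^2$ norm at most $Ck^2$. Also, $D_I$ is $2A_I$-Lipschitz in $h$. By \eqref{eq:entropy}, $\ln N_{[\,]}(u)\le C\ln^{d+1}(2+2^k/u)$. For fixed $k$ the $D_I$ are i.i.d., so
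\begin{equation}\label{eq:level}
\EE\sup_\KK\Big|\sum_{I\subseteq[0,N),\,|I|=2^k}(D_I-\EE D_I)\Big|\le C\sqrt N\,2^{-k/2}k^C.
\end{equation}

Split $[0,N)$ into its maximal dyadic intervals $I_1,\dots,I_p$, where $p\le\log_2N$. Then $\prod_jV_{I_j}\le U_N\le\prod_jU_{I_j}$. By \eqref{eq:UV}, $\sqrt NX_N$ differs from $\sum_j(\ln V_{I_j}-\EE\ln V_{I_j})$ by a term whose supremum has expectation $O(\ln^3N)$.

Fix $m=2^{k_0}\ge2$, and halve the $I_j$ repeatedly down to length $m$. Let $X_N^{(m)}$ be $N^{-1/2}$ times the sum of $\ln V_I-\EE\ln V_I$ over the dyadic intervals $I\subseteq[0,N)$ of length $m$. The $I_j$ shorter than $m$ are negligible, so \eqref{eq:level} gives
\[
\limsup_N\EE\sup_\KK|X_N-X_N^{(m)}|\le C\sum_{k>k_0}2^{-k/2}k^C.
\]
The right side tends to $0$ as $m\to\infty$. For fixed $m$, the uniform central limit theorem shows that $X_N^{(m)}$ converges to a centered Gaussian process $G_m$, with covariance $m^{-1}\Cov(\ln V_m(h),\ln V_m(h'))$. Hence the laws of the $G_m$ form a Cauchy sequence for the Prokhorov metric, and $X_N$ converges to their limit. A weak limit of centered Gaussian processes is centered Gaussian, with the limiting covariance.
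\end{proof}

The maximum of $G$ could still be nonnegative almost surely, for instance if $G(-h)=-G(h)$. To exclude this, we show that periodic charges raise the free energy for all potentials at once. The non-strict form of the next lemma is a transfer-matrix version of the chessboard estimate \cite{FILS}.

Let $\Pi$ be the transition operator of the walk, from $\ell^2$ of the odd sites to $\ell^2$ of the even sites. For real $a,b$ put $T_{a,b}:=e^{ah/2}\,\Pi\,e^{bh/2}$, and let $\Lambda_{\rm per}(h):=\EE\ln\|T_{q_0,q_1}\|$.

\begin{lemma}\label{lem:chess}
If $\Lambda(h)>0$, then $\Lambda(h)<\Lambda_{\rm per}(h)$.
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{eq:transfer}
V_n=e^{(q_0-q_n)h(0)/2}\big\langle\delta_0,\ T_{q_0,q_1}T^*_{q_2,q_1}T_{q_2,q_3}\cdots T^*_{q_n,q_{n-1}}\delta_0\big\rangle.
\end{equation}
Grouping the factors in pairs, in the two possible ways, gives
\[
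2\Lambda\le\EE\ln\|T_{q_0,q_1}T^*_{q_2,q_1}\|\le2\Lambda_{\rm per},\qquad
2\Lambda\le\EE\ln\|T^*_{q_2,q_1}T_{q_2,q_3}\|\le2\Lambda_{\rm per}.
\]
Suppose that $\Lambda=\Lambda_{\rm per}>0$. By continuity, $\|T_{a,b}T^*_{a',b}\|=\|T_{a,b}\|\,\|T_{a',b}\|$ for all $a,a',b$ in the support of $q_0$. Choose such $a,b$ with $\|T_{a,b}\|>1$, and choose $a'\ne a$. Write $T=T_{a,b}$ and $T'=T_{a',b}$.

The operator $T-\Pi$ is compact and $\|\Pi\|=1$. So $\|T\|^2$ is an isolated eigenvalue of $T^*T$. By the Perron--Frobenius theorem it is simple, with a strictly positive unit eigenvector $v$.

Take unit vectors $w_n$ with $\|TT'^*w_n\|\to\|T\|\,\|T'\|$, and put $v_n:=T'^*w_n/\|T'^*w_n\|$. Then $\|Tv_n\|\to\|T\|$, so $v_n\to v$ up to signs. Moreover, $\|T'v_n\|\ge\|T'^*w_n\|\to\|T'\|$. Hence $v$ is also a top eigenvector of $T'^*T'$.

With $\varphi:=\Pi e^{bh/2}v>0$, this says that $\Pi^*(e^{ah}\varphi)$ and $\Pi^*(e^{a'h}\varphi)$ are both positive multiples of $e^{-bh/2}v$. The operator $\Pi^*$ is injective, because the Fourier multiplier of the walk vanishes only on a null set. Thus $e^{(a-a')h}$ is constant on the even sites, and $h$ vanishes there. The second grouping shows in the same way that $h$ vanishes on the odd sites. This contradicts $\Lambda(h)>0$.
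\end{proof}

\begin{lemma}\label{lem:nondeg}
Let $\beta\ge\beta_c$. There is $c>0$ such that every convex combination of the variables $G(h)$, $h\in\MM_\beta^\circ$, has variance at least $c$.
\end{lemma}

\begin{proof}
For the periodic charges $a,b,a,b,\dots$, identity \eqref{eq:transfer} becomes $V_n=\langle\delta_0,(T_{a,b}T_{a,b}^*)^{n/2}\delta_0\rangle$. By irreducibility, the top of the spectral measure of $\delta_x$ is the same for all even $x$, so it equals $\|T_{a,b}\|^2$. Hence $n^{-1}\ln V_n\to\ln\|T_{a,b}\|$.

Let $a,b$ be independent copies of $q_0$. By dominated convergence, the expectation of $n^{-1}\ln V_n(h)$ for these charges tends to $\Lambda_{\rm per}(h)$. These expectations are $1$-Lipschitz in $h$, so the convergence is uniform on $\MM_\beta^\circ$. By Lemma \ref{lem:chess} and compactness, there is $c_1>0$ such that they exceed $\Lambda(h)+3c_1$ on $\MM_\beta^\circ$ for all large $n$. Fix such an even $n$ with $nc_1\ge2C_2$, where $C_2$ is the bound in Lemma \ref{lem:Lambda}(4).

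Partition $\mathbf R$ into finitely many cells of positive probability. Resample each of the $n$ periodic charges independently, from the law of $q_0$ conditioned on its cell. The partition can be chosen so that the mean change of each charge is as small as we like. The resulting law has a bounded density $\phi$ with respect to the law of $(q_0,\dots,q_{n-1})$. For a suitable partition,
\[
\EE[\phi\ln V_n(h)]\ge n(\Lambda(h)+2c_1)\qquad(h\in\MM_\beta^\circ).
\]

Let $\phi_j$ be $\phi$ evaluated on the block $[jn,(j+1)n)\subseteq[0,m)$, where $m$ is even. Use supermultiplicativity at the two ends of this block, and Lemma \ref{lem:Lambda}(4) on either side of it. This gives
\[
\EE[\phi_j\ln V_m(h)]\ge(m-n)\Lambda(h)-2C_2+n(\Lambda(h)+2c_1)\ge\EE\ln V_m(h)+nc_1.
\]
So every convex combination $Y$ of the variables $\ln V_m(h)$ satisfies $\Cov(\phi_j,Y)\ge nc_1$. The $\phi_j$ are independent, and Bessel's inequality yields $\Var Y\ge\lfloor m/n\rfloor(nc_1)^2/\Var\phi$. Divide by $m$ and apply Proposition \ref{prop:clt}.
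\end{proof}

\subsection{The critical point (proof of Theorem \ref{thm:crit})}

\emph{The law of $\xi$.} Let $Y$ be the element of least norm in the closed convex hull of $\{G(h):h\in\MM_\beta^\circ\}$ in $L^2$. It is jointly Gaussian with $G$, and $\Var Y>0$ by Lemma \ref{lem:nondeg}. Minimality gives $\Cov(G(h),Y)\ge\Var Y$ for every $h$. Hence $G(h)=G'(h)+\alpha(h)Y$, where $G'$ is independent of $Y$ and $\alpha\ge1$ is continuous.

Given $G'$, the variable $\xi(\zeta)$ is a continuous, strictly increasing function of $Y$, with range $\mathbf R$. Its law therefore has no atoms and has full support. As a function of $\zeta$, $\xi(\zeta)$ is continuous and increases with slope at least $\min_{\MM_\beta^\circ}\|h\|^2/4\beta^2>0$. Also $\xi(0)\ge G(h)$ for any $h\in\MM_\beta^\circ$. These facts give the stated properties of $p$.

\emph{The folded contribution.} Write $F=F(\beta)$, $Z_N=Z_N(\beta_N)$, $\PP_N=\PP_N^{\beta_N}$ and $\Pb=\Pb_N^{\beta_N}$. Put
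\[
\tilde X_N(h):=X_N(h)+\frac{\zeta\|h\|^2}{4\beta^2},\qquad\xi_N:=\max_{\MM_\beta^\circ}\tilde X_N.
\]
By Theorem \ref{thm:var} and Proposition \ref{prop:clt}, $\xi_N$ converges in law to $\xi(\zeta)$. Uniformly on any of the sets $\KK$,
\begin{equation}\label{eq:expand}
\ln U_N(h)-\frac{N\|h\|^2}{4\beta_N}=NJ_\beta(h)+\sqrt N\tilde X_N(h)+O(1).
\end{equation}
So \eqref{eq:LB} gives
\begin{equation}\label{eq:lower}
\ln Z_N\ge NF+\sqrt N\,(\xi_N-o_\PP(1)).
\end{equation}

For the upper bound, let $\LL$ be as in Proposition \ref{prop:fold}. By \eqref{eq:tight} and the Cauchy--Schwarz inequality, for small $c>0$ the variable
\[
\one_\LL\sum_xe^{c|x|}|\hat h_N(x)|\le\one_\LL\,\frac{2\beta_N}N\sum_{i<N}|q_i|e^{c|S_i-z_N|}
\]
has bounded expectation under $\Pb$. Given $\delta\in(0,1/4)$, we can thus choose $\KK\supseteq\MM_\beta^\circ$ with $\Pb(\LL,\hat h_N\notin\KK)\le\delta/2$.

Let $\KK_\eta$ be the set of elements of $\KK$ within distance $\eta$ of $\MM_\beta^\circ$. By tightness in $C(\KK)$, we can fix $\eta$ such that $\max_{\KK_\eta}\tilde X_N\le\xi_N+\delta$ with probability at least $1-\delta$ for large $N$. Put $\LL':=\LL\cap\{\hat h_N\in\KK_\eta\}$. By \eqref{eq:near}, $\Pb(\LL\setminus\LL')\le\delta$ for large $N$.

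By \eqref{eq:entropy}, $\KK_\eta$ is covered by $\exp(C\ln^{d+1}N)$ balls of radius $1/N$ with centers in $\KK_\eta$. Apply \eqref{eq:UB} to each ball, and use \eqref{eq:expand} and $J_\beta\le F$. Together with Markov's inequality, this shows that for large $N$, with probability at least $1-\delta-\sqrt\delta$,
\begin{equation}\label{eq:upper}
Z_N(\beta_N;\LL')\le e^{NF+\sqrt N(\xi_N+2\delta)}\qquad\text{and}\qquad\PP_N(\LL\setminus\LL')\le\sqrt\delta.
\end{equation}
If $\beta>\beta_c$, then $\PP_N(\LL^c)\to0$ in probability. So \eqref{eq:lower} and \eqref{eq:upper} prove the theorem in that case.

\emph{The delocalized contribution.} Now let $\beta=\beta_c$, so that $F=0$. Fix $\eps$ with $2\kappa\beta_c\eps<1$. In the definition of $\LL$, take $t_0$ so small that $t_0^2<4\beta_cI(\eps)$. On $\LL^c$ we have $\beta_NH_N/N\le Nt_0^2/4\beta_N$. Thus (H4) gives $Z_N(\beta_N;\LL^c,L_N^\star>\eps N)\to0$. By (H3) and monotonicity in $\beta$,
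\begin{equation}\label{eq:small}
Z_N(\beta_N;\LL^c)\le e^{\beta_c}+o_\PP(1).
\end{equation}
Under $\PP$ we have $H_N/N\to1$ in probability. Indeed, the diagonal terms obey the law of large numbers, and the off-diagonal sum has second moment $4\sum_{i<j<N}\PP\{S_i=S_j\}=o(N^2)$. Hence $Z_N\ge e^{\beta_c}-o_\PP(1)$.

\emph{Conclusion.} Put $\mathcal F_N:=\{\xi_N>0\}$. Since $\xi(\zeta)$ has no atom at $0$, we have $\PP(\mathcal F_N)\to p(\zeta)$, and $\limsup_N\PP\{|\xi_N|\le3\delta\}$ tends to $0$ with $\delta$. The bounds \eqref{eq:lower}, \eqref{eq:upper} and \eqref{eq:small}, with $Z_N\ge1$, give $N^{-1/2}\ln Z_N=(\xi_N\vee0)+o_\PP(1)$.

On $\{\xi_N>3\delta\}$, \eqref{eq:lower} and \eqref{eq:small} show that $\PP_N(\LL^c)\to0$ in probability. Therefore $\Pb(\mathcal F_N\setminus\LL)\to0$, and part 3 follows from Proposition \ref{prop:fold}.

On $\{\xi_N<-3\delta\}$, whenever \eqref{eq:upper} holds,
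\[
(1-\sqrt\delta)Z_N\le e^{\beta_c}+o_\PP(1).
\]
Letting $\delta\to0$ shows that $\one_{\mathcal F_N^c}(Z_N-e^{\beta_c})\to0$ in probability. The total variation distance in part 2 equals $\EE[(1-e^{\beta_NH_N/N}/Z_N)^+\,|\,q]$. It tends to $0$ in probability on $\mathcal F_N^c$, because $H_N/N\to1$.

Finally, $p(0)>0$ implies that $\beta_c\notin\mathscr D$. By (H2), $\mathscr D=(-\infty,\beta_c)$.\qed

\subsection{On the annealed measure (proof of Theorem \ref{thm:ann})}

Take $h\in\MM^\circ_{\beta_c}$. By Proposition \ref{prop:clt} and Lemma \ref{lem:nondeg}, the probability that $\ln V_n(h)\ge n\Lambda(h)+\sqrt n$ has a positive limit. We can therefore fix an even $n$ such that
\[
\lambda:=\frac1n\ln\EE V_n(h)>\Lambda(h)=\frac{\|h\|^2}{4\beta_c}.
\]
For multiples $N$ of $n$, supermultiplicativity and \eqref{eq:LB} give
\[
\EE Z_N(\beta)\ge\exp\left\{N\left(\lambda-\frac{\|h\|^2}{4\beta}\right)\right\}.
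\]
This diverges for every $\beta>\|h\|^2/4\lambda$. Hence $\tilde\beta_c\le\|h\|^2/4\lambda<\beta_c$.\qed

\appendix
\section{Excursions of the random walk}

\begin{lemma}\label{lem:loop}
For every integer $\ell\ge0$ and every $r\ge0$,
\[
\PP\Big\{\min_{i\le2\ell}\sigma\cdot S_i\ge0,\ \sigma\cdot S_\ell\ge r,\ S_{2\ell}=0\Big\}\ge(2\ell+1)^{-d-2}p_\ell(r)^2.
\]
\end{lemma}

\begin{proof}
Reversing the second half of the loop shows that the left side equals
\[
\sum_{x:\,\sigma\cdot x\ge r}\PP\Big\{\min_{i\le\ell}\sigma\cdot S_i\ge0,\ S_\ell=x\Big\}^2.
\]
There are at most $(2\ell+1)^d$ nonzero terms. By the reflection principle, for $j\ge0$,
\[
\PP\Big\{\min_{i\le\ell}\sigma\cdot S_i\ge0,\ \sigma\cdot S_\ell=j\Big\}=\frac{2j+2}{\ell+j+2}\,\PP\{\sigma\cdot S_\ell=j\}.
\]
The fraction is at least $1/(\ell+1)$. The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\begin{lemma}\label{lem:chernoff}
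Let $x\in B_R$ and $\lambda,r\ge0$. Then
\begin{align*}
\PP\Big\{\max_{j\le k}|x+S_j|\ge r\Big\}&\le2^d(k+1)(\cosh\lambda)^ke^{-\lambda(r-R)},\\
\PP\Big\{\max_{j\le k}|x+S_j|\ge r,\ x+S_k\in B_R\Big\}&\le2^d(k+1)(\cosh\lambda)^ke^{-2\lambda(r-R)}.
\end{align*}
\end{lemma}

\begin{proof}
Since $|y|=\max_\sigma\sigma\cdot y$, the first event implies that $\sigma\cdot S_j\ge r-R$ for some $j$ and $\sigma$. The second also implies that $\sigma\cdot(S_j-S_k)\ge r-R$ for the same $j$ and $\sigma$. These two increments are independent, and $p_j(t)\le(\cosh\lambda)^je^{-\lambda t}$. Sum over $j$ and $\sigma$.
\end{proof}

\begin{thebibliography}{9}
\bibitem{AZ} S. Albeverio and X. Y. Zhou, Free energy and some sample path properties of a random walk with random potential, \emph{J. Stat. Phys.} 83 (1996), 573--622.
\bibitem{BS} E. Bolthausen and U. Schmock, On self-attracting $d$-dimensional random walks, \emph{Ann. Probab.} 25 (1997), 531--572.
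\bibitem{FILS} J. Fr\"ohlich, R. Israel, E. H. Lieb and B. Simon, Phase transitions and reflection positivity I, \emph{Comm. Math. Phys.} 62 (1978), 1--34.
\bibitem{GO} T. Garel and H. Orland, Chemical sequence and spatial structure in simple models of biopolymers, \emph{Europhys. Lett.} 6 (1988), 597--601.
\bibitem{GT} G. Giacomin and F. L. Toninelli, The localized phase of disordered copolymers with adsorption, \emph{ALEA} 1 (2006), 149--180.
\bibitem{HKW} Y. Hu, D. Khoshnevisan and M. Wouts, Charged polymers in the attractive regime: a first-order transition from Brownian scaling to four-point localization, \emph{J. Stat. Phys.} 144 (2011); arXiv:1011.1452.
\bibitem{IK} G. Iacobelli and C. K\"ulske, Metastates in finite-type mean-field models: visibility, invisibility, and random restoration of symmetry, \emph{J. Stat. Phys.} 140 (2010); arXiv:1003.4417.
\bibitem{Po} J. Poisat, Variational representation and estimates for the free energy of a quenched charged polymer model, arXiv:2502.18964.
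\bibitem{vdV} A. W. van der Vaart, \emph{Asymptotic Statistics}, Cambridge University Press, 1998.
\end{thebibliography}

\end{document}
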